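\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{atheorem}{Theorem A}
\newtheorem*{btheorem}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\codim}{codim}
\newcommand{\fa}{\mathfrak{a}}
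\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\ov}{\overline}

\begin{document}

\title{$F$-adjunction beyond log $\mathbb{Q}$-Gorenstein pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 13A35}
\keywords{F-pure center, F-different, test ideal, b-divisor, inversion of adjunction}

\begin{abstract}
Schwede's $F$-adjunction compares the singularities of a pair $(X,\Delta)$ with those of a center of sharp $F$-purity $W$, provided that $K_X+\Delta$ is $\bQ$-Cartier of index prime to $p$. We define the $F$-different, as a b-divisor on $W$, with no hypothesis on $K_X+\Delta$. We prove the restriction theorem for test ideals and $F$-regular inversion of adjunction as soon as $K_X+\Delta$ is $\bR$-Cartier at the generic point of $W$. Even this condition is unnecessary if $\codim W\le 2$ or $\dim W\le 1$, but it cannot be dropped for a surface in a fivefold. The proof rests on a valuative criterion for lifting $p^{-e}$-linear maps from $W$ to $X$. When $K_X+\Delta$ is $\bR$-Cartier and $W$ is normal, we also determine exactly when sharp $F$-purity lifts.
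\end{abstract}

\maketitle

\section{Introduction}

Suppose that $(X,\Delta)$ is a pair in characteristic $p>0$, and that $W\subseteq X$ is a center of sharp $F$-purity at whose generic point the pair is sharply $F$-pure. One would like to read the singularities of $(X,\Delta)$ along $W$ from geometric data on $W$. Schwede \cite{Sch09} achieved this when $W$ is normal and $K_X+\Delta$ is $\bQ$-Cartier of index prime to $p$. In that situation one map locally generates, for divisible $e$, all the maps $F^e_*\cO_X\to\cO_X$ allowed by $\Delta$. Its restriction to $W$ corresponds to a divisor, now called the \emph{$F$-different}, which controls the test ideals, the centers and the sharp $F$-purity of $(X,\Delta)$ along $W$.

The index hypothesis has since been examined when $W$ is a divisor and $K_X+\Delta$ is $\bQ$-Cartier. Das \cite{Das15} removed it from $F$-regular inversion of adjunction; for the corresponding restriction theorem see \cite{Tak08} and \cite{MSTWW}. Polstra, Simpson and Tucker \cite{PST} proved versions for $F$-purity, and showed that the statement for sharp $F$-purity can fail. In higher codimension the $F$-different was studied in \cite{DS17}, still with index prime to $p$. Without a $\bQ$-Cartier hypothesis, the singularities of $W$ alone do not control those of $X$, even for a Cartier divisor $W$ \cite{Sin99}; see \cite{ST21} for positive results on nearby fibers. One can always restrict the whole algebra of maps to $W$, in the language of \cite{Sch11,Bli13}. The difficulty is to say which maps on $W$ arise.

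We show that this is decided by divisorial valuations. Each map $\phi$ allowed by $\Delta$ induces a map $\ov\phi$ on $k(W)$. If $\ov\phi\ne0$, it has a divisor on every normal birational model of $W$. The coefficientwise infimum of these divisors, as $\phi$ varies, is a b-divisor $\bD_W$. Its trace $\Delta_W$ on the normalization $W^N$ is effective. We define the singularities of $(W^N,\bD_W)$ using \emph{all} the maps on $W^N$ whose divisor is at least $\bD_W$ on every model, so they depend on the b-divisor alone. For b-divisors in related roles in characteristic zero, see \cite{dFH09,Hac14,FH}.

\begin{mainthm}[Theorems \ref{ThmRestriction}, \ref{ThmDescent} and \ref{ThmPurity}, Corollary \ref{CorMinimal}]
Let $X$ be a normal integral separated scheme, essentially of finite type over an $F$-finite field, and let $\Delta\ge0$ be an $\bR$-divisor on $X$. Let $W\subseteq X$ be an integral closed subscheme with generic point $\eta$, and assume:
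\begin{itemize}
\item[(a)] $(X,\Delta)$ is sharply $F$-pure at $\eta$.
\item[(b)] $W$ is a center of sharp $F$-purity of $(X,\Delta)$.
\item[(c)] $K_X+\Delta$ is $\bR$-Cartier at $\eta$, or $\codim_XW\le2$, or $\dim W\le1$.
\end{itemize}
Let $t>0$, and let $\fa$ be an ideal sheaf with nonzero restriction $\ov\fa$ to $W$. Then:
\begin{itemize}
\item[(i)] $\tau_b(X,\nsubseteq W;\Delta,\fa^t)|_W=\tau_b(W^N;\bD_W,\ov\fa^t)$.
\item[(ii)] $W$ is a minimal center of $(X,\Delta,\fa^t)$ if and only if $(W^N,\bD_W,\ov\fa^t)$ is strongly $F$-regular. In this case $W$ is normal.
\end{itemize}
If $K_X+\Delta$ is $\bR$-Cartier on $X$, then also:
\begin{itemize}
\item[(iii)] $K_{W^N}+\Delta_W\sim_{\bR}(K_X+\Delta)|_{W^N}$, and $\bD_W$ may be replaced by $\Delta_W$ in (i) and (ii).
\item[(iv)] If $m=p^a(p^e-1)$ with $a\ge0$, $e\ge1$, and $m(K_X+\Delta)$ is Cartier, then so is $m(K_{W^N}+\Delta_W)$.
\end{itemize}
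Assume further that $W$ is normal. Let $x\in W$, and let $U\subseteq X$ be the open set on which $K_X+\Delta$ is $\bQ$-Cartier of index prime to $p$. Then:
\begin{itemize}
\item[(v)] $(X,\Delta,\fa^t)$ is sharply $F$-pure at $x$ if and only if $(W,\Delta_W,\ov\fa^t)$ is sharply $F$-pure at $x$ and each of its centers through $x$ meets $U$.
\item[(vi)] If $(X,\Delta)$ is sharply $F$-pure at $x$, then $(X,\Delta)$ and $(W,\Delta_W)$ have the same centers inside $W$ through $x$, and $\fpt_x(X,\Delta;\fa)=\fpt_x(W,\Delta_W;\ov\fa)$.
\end{itemize}
\end{mainthm}

The Main Theorem of \cite{Sch09} is the case in which $U=X$ and $W$ is normal. Condition (c) always holds if $W$ is a divisor, or if $\dim X\le4$. In particular (ii) extends the theorem of Das to pairs with no $\bQ$-Cartier hypothesis.

The heart of the proof is the following lifting criterion, which replaces the generating map.

\begin{atheorem}[Theorems \ref{ThmLifting} and \ref{ThmRestriction}]
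Assume (a) and (b), that $X$ is affine, and that $K_X+\Delta$ is $\bR$-Cartier at $\eta$ or $\codim_XW\le2$. Then $(p^{e_0}-1)(K_X+\Delta)$ is Cartier at $\eta$ for some $e_0\ge1$. There is a nonzero function $c$ on $W$ with the following property. For every multiple $e$ of $e_0$, and every $\psi:F^e_*\cO_{W^N}\to\cO_{W^N}$ whose divisor is at least $\bD_W$ on every model, the map $\psi(c\,\cdot)$ lifts to a map $F^e_*\cO_X(\lceil(p^e-1)\Delta\rceil)\to\cO_X$. If $W$ is a minimal center and $(p^e-1)\Delta$ is integral, then $\psi$ itself lifts.
\end{atheorem}

The anticanonical algebra of $(X,\Delta)$ need not be finitely generated, so the usual valuative criterion for integral closure does not apply. We use instead the theorem of Blum, Liu and Qi \cite{BLQ24} that divisorial valuations determine the multiplicity of a filtration. It leaves an error of small colength, which Frobenius removes.

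We also show that the hypotheses cannot be omitted.

\begin{btheorem}[Section \ref{SecExamples}]
In every characteristic $p>0$:
\begin{itemize}
\item[(1)] There is a divisor $W$ in a threefold for which (i) holds with no ordinary divisor in place of $\bD_W$.
\item[(2)] There is a surface $W$ in a fivefold, satisfying (a) and (b), for which (ii) fails and (i) holds with no b-divisor whatsoever.
\item[(3)] There is a sharply $F$-pure pair $(X,W)$, with $W$ a normal prime divisor, for which both assertions of (vi) fail, even with $\bD_W$ in place of $\Delta_W$.
\end{itemize}
\end{btheorem}

Normality of $W$ is needed in (v) by \cite[Example 8.4]{Sch09}; see also \cite{MS12}. We close the paper with two questions that we have not settled.

\section{Preliminaries and notation}

All schemes are integral, separated and essentially of finite type over an $F$-finite field of characteristic $p$, except that we sometimes complete a local ring. For an $\bR$-divisor $D$ on a normal scheme $\Spec R$, put $R(D)=\{f:\Div f+D\ge0\}\cup\{0\}$. The subspace of $\bR$-Cartier divisors is defined over $\bQ$. Hence an $\bR$-Cartier divisor $D$ is locally a real combination of principal divisors supported in $\Supp D$. If moreover $D\ge0$, rational approximation shows that $\Supp D$ is locally the support of an effective principal divisor.

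A \emph{model} of $W$ is a normal scheme that is proper and birational over $W$. A \emph{divisorial valuation over $W$} is a valuation $v=\ord_E$, where $E$ is a prime divisor on a model. Its valuation ring is $(\cO_v,\fm_v)$. A \emph{b-divisor} $\bB$ is a real function on these valuations whose \emph{trace} $\sum_{E\subset V}\bB(\ord_E)E$ is a finite sum on each model $V$.

A \emph{map of level $e\ge1$} on a field $K$ is an additive map $\phi:K\to K$ with $\phi(a^{p^e}b)=a\phi(b)$. For a domain $R$ with fraction field $K$, the maps of level $e$ preserving $R$ form $\Hom_R(F^e_*R,R)$. We write $\phi\cdot f$ for $b\mapsto\phi(fb)$, and $\phi^n$ for the $n$-fold composite. If $\psi$ has level $e'$, then
\[
(\phi\cdot f)\circ(\psi\cdot g)=(\phi\circ\psi)\cdot f^{p^{e'}}g.
\]
If $\phi\neq0$, then $\phi(K)=K$, and every map of the same level is $\phi\cdot f$ for a unique $f\in K$.

Given a divisorial valuation $v$, write $\phi=\Phi_v\cdot u$ with $\Phi_v$ a generator of $\Hom(F^e_*\cO_v,\cO_v)$, and set $\delta_v(\phi)=v(u)/(p^e-1)$. For $\phi\ne0$ and $j\in\mathbb{Z}$ we have
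\begin{equation}\label{EqDVR}
\delta_v(\phi\cdot f)=\delta_v(\phi)+\frac{v(f)}{p^e-1},\qquad
\phi(\fm_v^j)=\fm_v^{\lfloor (j+(p^e-1)\delta_v(\phi))/p^e\rfloor}.
\end{equation}
A composite of generators is a generator \cite[Lemma 3.9]{Sch09}. So $\delta_v(\phi\circ\psi)$ is a convex combination of $\delta_v(\phi)$ and $\delta_v(\psi)$, and $\delta_v(\phi^n)=\delta_v(\phi)$. On a normal scheme $V$ with function field $K$, a nonzero $\phi$ has the divisor $\Delta_\phi=\sum_E\delta_{\ord_E}(\phi)E$. It satisfies $(p^e-1)(K_V+\Delta_\phi)\sim0$, and it is effective exactly when $\phi$ preserves $\cO_V$; see \cite[Section 3 and Remark 9.5]{Sch09}.

\begin{definition}[{\cite{Sch11,Bli13}}]
A \emph{Cartier algebra} $\cC$ on a domain $R$ consists of additive groups $\cC_e\subseteq\Hom_R(F^e_*R,R)$, for $e\ge1$, closed under composition and under $\phi\mapsto\phi\cdot r$ for $r\in R$. We write $\phi\in\cC$ if $\phi\in\cC_e$ for some $e$. An ideal $J$ is \emph{compatible} if $\phi(J)\subseteq J$ for all $\phi\in\cC$. A compatible prime is a \emph{center}. We call $\cC$ \emph{$F$-pure at} a prime $P$ if $\phi(R)\nsubseteq P$ for some $\phi\in\cC$.
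\end{definition}

As in \cite{Sch09}, a point at which $F$-purity fails counts as a center. We use the following Cartier algebras, besides the one generated by a single map.
\begin{itemize}
\item For $R$ normal and $\Delta\ge0$, let $\cC^\Delta_e=\Hom_R(F^e_*R(\lceil(p^e-1)\Delta\rceil),R)$. Its nonzero elements are the maps with $\Delta_\phi\ge\Delta$.
\item For $R$ normal and a b-divisor $\bB$ with effective trace on $\Spec R$, let $\cC^{\bB}$ consist of the maps with $\delta_v(\phi)\ge\bB(v)$ for all divisorial $v$ over $\Spec R$.
\item For any $\cC$, let $\cC(\fa^t)_e$ be the group generated by $\cC_e\cdot\fa^{\lceil t(p^e-1)\rceil}$.
\end{itemize}
The centers and the sharp $F$-purity of a triple $(R,\Delta,\fa^t)$ are the centers and the $F$-purity of $\cC^\Delta(\fa^t)$, and likewise for $\bB$. The threshold $\fpt_x$ is the supremum of the $t\ge0$ for which the triple is sharply $F$-pure at $x$.

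If $R$ is local and $\cC(\fa^t)$ is $F$-pure at the closed point, then $\phi(a)=1$ for some $\phi\in\cC_e$ and $a\in\fa^{\lceil t(q-1)\rceil}$, where $q=p^e$. Iterating gives
\begin{equation}\label{EqIterate}
\phi^n(a_n)=1,\qquad a_n:=a^{1+q+\dots+q^{n-1}}\in\fa^{\lceil t(q^n-1)\rceil}.
\end{equation}

The next lemma is known; see \cite[Section 6]{Sch09} and \cite{Smo20}. We recall the argument.

\begin{lemma}\label{LemTest}
Let $\cC$ be a Cartier algebra on a normal domain $R$.
\begin{itemize}
\item[(1)] The minimal primes of a compatible ideal are centers.
\item[(2)] Let $Q$ be a center at which $\cC$ is $F$-pure. There is a smallest compatible ideal $\tau_Q(\cC)$ not contained in $Q$. It commutes with localizations in which $Q$ survives, and $\tau_Q(\cC)\subseteq\sum_{\theta\in\cC}\theta(dR)$ for every $d\notin Q$.
\item[(3)] If $R$ is local, $Q=0$ and $\cC$ is generated by one nonzero map, then $\tau_Q(\cC)$ commutes with completion.
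\end{itemize}
\end{lemma}
\begin{proof}
(1) Localize at a minimal prime $P$ of the compatible ideal $J$. If $P$ is not a center, then $\theta(y)=1$ for some $\theta\in\cC$ and $y\in P$. Iterates of $\theta$ send arbitrarily high powers of $y$ to $1$. These powers lie in $J$, a contradiction.

(2) Choose $\phi\in\cC_e$ and $c\in\phi(R)\setminus Q$, and put $q=p^e$. Since $\phi$ is surjective on $R_c$, it has finitely many compatible primes there \cite[Proposition 4.1, Theorem 5.8]{Sch09}. After replacing $c$ by a multiple outside $Q$, every $\phi$-compatible prime not contained in $Q$ contains $c$. By (1), a compatible ideal $J\nsubseteq Q$ contains a power of $c$. From $c^2\in\phi(c^qR)\subseteq\phi(c^2R)$ we get $c^2\in\phi^n(R)$ for all $n$. Thus $c^3\in\phi^n(c^{q^n}R)\subseteq J$ for $n\gg0$. It follows that
\[
\tau_Q(\cC)=c^3R+\sum_{\theta\in\cC}\theta(c^3R).
\]
The same $c$ serves after localization. Finally, $\sum_\theta\theta(dR)$ is compatible and contains $\phi(d^qR)=d\phi(R)\nsubseteq Q$.

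(3) Take $c\in\phi(R)$ such that $R_c$ is regular and $\phi$ generates $\Hom(F^e_*R_c,R_c)$. By excellence the same holds for $\widehat R_c$. Neither ring has a nonzero compatible prime, so the formula above holds for both $R$ and $\widehat R$.
\end{proof}

We write $\tau(\cC)$ when $Q=0$, and $\tau(\phi)$ when moreover $\cC$ is generated by $\phi$. For $W=V(Q)$ we put
\[
\tau_b(X,\nsubseteq W;\Delta,\fa^t)=\tau_Q(\cC^\Delta(\fa^t)).
\]
These ideals glue on a neighborhood of $W$. For $Q=0$ we recover the big test ideal \cite{Sch10}. On an affine chart we likewise put $\tau_b(R;\bB,\fa^t)=\tau(\cC^{\bB}(\fa^t))$, provided $\cC^{\bB}\ne0$. A triple is \emph{strongly $F$-regular} if its test ideal is the unit ideal.

\begin{lemma}\label{LemCompare}
Let $\cD'\subseteq\cD$ be nonzero Cartier algebras on a normal domain $A$. Suppose there are $e_0\ge1$ and $0\ne c\in A$ with $\cD_e\cdot c\subseteq\cD'_e$ whenever $e_0\mid e$. Then $\tau(\cD'(\fb^t))=\tau(\cD(\fb^t))$ for all $\fb\ne0$ and $t>0$.
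\end{lemma}
\begin{proof}
The hypothesis passes to $\cD'(\fb^t)\subseteq\cD(\fb^t)$, so we may ignore $\fb$. Clearly $J:=\tau(\cD')\subseteq\tau(\cD)$. The levels of the nonzero maps in $\cD$ form a subgroup $H$ modulo $e_0$. For each $i\in H$ choose a nonzero $\theta_i\in\cD$ of level congruent to $i$, and pick $0\neq d\in\bigcap_i\theta_i(cJ)$. If $0\ne\theta\in\cD_e$, then $\theta(dA)\subseteq(\theta\circ\theta_{-e})(cJ)\subseteq J$. Now apply Lemma \ref{LemTest}(2).
\end{proof}

\section{Relation between Frobenius and divisorial valuations}

In this section we show that Frobenius cannot distinguish filtrations with the same asymptotic valuations. A \emph{filtration} of $A$ is a decreasing sequence of nonzero ideals $\fc_m$, with $\fc_0=A$ and $\fc_m\fc_n\subseteq\fc_{m+n}$. Put $v(\fc_\bullet)=\inf_mv(\fc_m)/m$. We need one implication of the Rees theorem for filtrations.

\begin{theorem}[{\cite[Theorem 1.4]{BLQ24}}]\label{ThmBLQ}
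Let $(A,\fm)$ be an excellent normal local domain of dimension $r\ge1$. Let $\fp_\bullet\subseteq\fq_\bullet$ be filtrations whose terms of positive index are $\fm$-primary. If $v(\fp_\bullet)=v(\fq_\bullet)$ for all divisorial $v$ centered at $\fm$, then $\ell(\fq_m/\fp_m)=o(m^r)$.
\end{theorem}

The next lemma is in the spirit of the length criterion for tight closure \cite[Theorem 8.17]{HH90}; compare also the use of the Cohen--Gabber theorem in \cite{PT18}.

\begin{lemma}\label{LemColength}
Let $A$ be a complete $F$-finite local domain of dimension $r$. Let $\psi\neq0$ be a map of level $e$ preserving $A$, and put $q=p^e$. There is $0\ne b\in A$ such that $b\in\psi^n(I)$ for every $n\ge1$ and every ideal $I$ with $\ell(A/I)<q^{nr}$.
\end{lemma}
\begin{proof}
By the Cohen--Gabber theorem (see \cite{KS18}), $A$ is finite and generically separable over a power series ring $(S,\fn)$ with the same residue field. Let $\Phi$ generate $\Hom_S(F^e_*S,S)$. By separability, $\Phi$ extends by base change to a map on the fraction field of $A$. Write this extension as $\psi\cdot u$, and choose $0\ne b\in A$ with $bu\in A$.

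We have $\ell(S/(I\cap S))<q^{nr}=\ell(S/\fn^{[q^n]})$, so $I\cap S\nsubseteq\fn^{[q^n]}$. Since $F^{ne}_*S$ is free and $\Phi^n$ is a generator, $\Phi^n(s)=1$ for some $s\in I\cap S$. With $m=1+q+\dots+q^{n-1}\le q^n$, we get
\[
b=b\,\psi^n(u^ms)=\psi^n(b^{q^n}u^ms)\in\psi^n(I).\qedhere
\]
\end{proof}

\begin{theorem}\label{ThmValuative}
Let $A$ be a normal domain, let $\psi\ne0$ be a map of level $e$ preserving $A$, and put $q=p^e$. Let $\fc_\bullet$ be a filtration, and suppose that $g\in A$ satisfies $v(g)\ge v(\fc_\bullet)$ for every divisorial $v$ over $\Spec A$. Then, for every $0\ne d\in A$,
\[
g\,\tau(\psi)\subseteq J:=\sum_{n\ge1}\psi^n(d\,\fc_{q^n}).
\]
\end{theorem}
\begin{proof}
We may assume that $g\ne0$ and that $(A,\fm)$ is local of dimension $r\ge1$. For $0\ne z\in\fm$, replacing $g$ by $zg$ and $\fc_m$ by $z^m\fc_m$ multiplies both sides by $z$. So we may also assume that $g\in\fm$ and $\fc_1\subseteq\fm$.

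Let $b\in\widehat A$ be given by Lemma \ref{LemColength}. By Lemma \ref{LemTest}, $\tau(\psi)\subseteq\sum_{k\ge1}\psi^k(bdg\widehat A)$. By Krull's intersection theorem and faithful flatness, it suffices to prove that
\begin{equation}\label{EqGoal}
g\,\psi^k(bdg\widehat A)\subseteq(J+\fm^M)\widehat A\qquad\text{for all }k,M\ge1.
\end{equation}
Fix $k$ and $M$. Let $\fm^M$ be generated by $l$ elements and put $N=Mlq^k$. Then $\fm^{Nq^n}\subseteq(\fm^M)^{[q^{k+n}]}$ for all $n$. Consider the $\fm$-primary filtrations
\[
\fp_m=\sum_{i=0}^m\fc_i\,\fm^{N(m-i)}\ \subseteq\ \fq_m=\sum_{i=0}^m\fp_i\,g^{m-i}.
\]
For divisorial $v$ we have $v(g)\ge v(\fc_\bullet)\ge v(\fp_\bullet)$, whence $v(\fq_\bullet)=v(\fp_\bullet)$. Multiplication by $g^m$ embeds $A/(\fp_m:g^m)$ in $\fq_m/\fp_m$. Theorem \ref{ThmBLQ} therefore gives $\ell(A/(\fp_m:g^m))=o(m^r)$.

Take $m=(q^k+1)q^n$, with $n$ so large that $I=(\fp_m:g^m)\widehat A$ has colength less than $q^{nr}$. Then $b\in\psi^n(I)$. Separating the terms of $\fp_m$ with $i\ge q^{k+n}$ from the others gives
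\[
\fp_m\subseteq\fc_{q^{k+n}}+\fm^{Nq^n}\subseteq\fc_{q^{k+n}}+(\fm^M)^{[q^{k+n}]}.
\]
Consequently
\begin{align*}
g\,\psi^k(bdg\widehat A)&=\psi^k(bd\,g^{q^k+1}\widehat A)\subseteq\psi^k\big(d\,g^{q^k+1}\psi^n(I)\big)=\psi^{k+n}(d^{q^n}g^mI)\\
&\subseteq\psi^{k+n}(d\,\fp_m\widehat A)\subseteq(J+\fm^M)\widehat A.
\end{align*}
This is \eqref{EqGoal}.
\end{proof}

In the other direction, test ideals determine valuations. For a nonzero Cartier algebra $\cD$ on a normal domain $A$, put
\[
\delta_v(\cD)=\inf\{\delta_v(\psi):0\ne\psi\in\cD\}.
\]
Compare $1-\delta_v(\cD)$ with the log discrepancies of \cite{Can20}. The function $v\mapsto\delta_v(\cD)$ is a b-divisor. Indeed, choose $\psi_0\ne0$ of level one with $\Delta_{\psi_0}\le0$ on $\Spec A$. Every nonzero $\psi\in\cD_e$ equals $\psi_0^e\cdot u$ with $u\in A$, so $\delta_v(\psi_0)\le\delta_v(\cD)\le\delta_v(\psi)$.

\begin{proposition}\label{PropRecover}
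Let $v$ be divisorial over $\Spec A$.
\begin{itemize}
\item[(1)] For $\fb\ne0$ and $t>0$, we have $v(\tau(\cD(\fb^t)))\ge\lfloor\delta_v(\cD)+tv(\fb)\rfloor$. Equality holds if $v$ is the valuation of a prime divisor on $\Spec A$.
\item[(2)] $\delta_v(\cD)=1+\inf_{\fb,t}\{v(\tau(\cD(\fb^t)))-tv(\fb)\}$.
\end{itemize}
\end{proposition}
\begin{proof}
Passing to high powers of maps shows that $\delta_v(\cD(\fb^t))=\delta_v(\cD)+tv(\fb)$. By \eqref{EqDVR}, $\psi(\fm_v^j)\subseteq\fm_v^j$ if and only if $j\le\delta_v(\psi)$. Applying this to $A\cap\fm_v^j$ gives the inequality in (1), and localizing gives the equality. The inequality $\le$ in (2) follows.

For the reverse inequality, fix $0\ne\psi\in\cD_e$, $0\ne d\in\tau(\psi)$ and $0<\epsilon<1$, and put $q=p^e$. For $J=\tau(\cD(\fb^t))$ we have $d\in\sum_{k\ge1}\psi^k(J)$, so
\begin{equation}\label{EqTestElement}
\psi^n(d\,\fb^{\lceil tq^n\rceil})\subseteq\sum_{k\ge1}\psi^{n+k}(\fb^{q^k\lceil tq^n\rceil}J)\subseteq\tau(\cD(\fb^t))\qquad\text{for all }\fb,t,n.
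\end{equation}
Write $\cO_v$ as a localization of $A[\fb/s]$, with $s\in\fb$ and $v(s)=v(\fb)>0$. Choose $t>0$ and an integer $j$ with $\delta_v(\psi)+tv(s)=j+1-\epsilon$. By \eqref{EqDVR}, $\psi^n(ds^{\lceil tq^n\rceil}\cO_v)=\fm_v^j$ for $n\gg0$. Clearing denominators by a $q^n$-th power, we find $f\in A[\fb/s]$ such that $y=\psi^n(ds^{\lceil tq^n\rceil}f)$ has $v(y)=j$. For integers $m\gg0$ we have $s^{mq^n}f\in\fb^{mq^n}$, so $s^my\in\tau(\cD(\fb^{t+m}))$ by \eqref{EqTestElement}. The infimum in (2) is thus at most $j-tv(s)=\delta_v(\psi)-1+\epsilon$.
\end{proof}

\section{Application to centers of sharp $F$-purity}

Our first application of these ideas is that $p$ cannot divide the index at the generic point of a center. For the related fact about denominators of $F$-pure thresholds, see \cite{Sch08}.

\begin{proposition}\label{PropRigid}
Let $P\in X$ be a center of $(X,\Delta,\fa^t)$ at which this triple is sharply $F$-pure. Suppose that $K_X+\Delta$ is $\bR$-Cartier at $P$, or that $\dim\cO_{X,P}\le2$. Then $(p^e-1)(K_X+\Delta)$ is Cartier at $P$ for some $e\ge1$.
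\end{proposition}
\begin{proof}
Work in $(R,\fm)=\cO_{X,P}$, and choose $\phi\in\cC^\Delta_e$ and $a_n$ as in \eqref{EqIterate}. It suffices to show that the effective divisor $G=\Delta_\phi-\Delta$ is zero. Suppose that it is not.

The open set $V=\Spec R\setminus\Supp G$ is affine. This is clear if $G$ is $\bR$-Cartier, which covers $\dim R=1$. If $\dim R=2$, then $\widehat R$ is a domain and $\dim\Supp G=1$. The Hartshorne--Lichtenbaum theorem \cite[Theorem 3.1]{Har68} then gives $H^2_{\Supp G}(M)=0$ for every module $M$. So quasi-coherent sheaves on $V$ have no $H^1$, and Serre's criterion applies.

Since $\fm\notin V$, we can write $1=\sum y_if_i$ with $y_i\in\fm$ and $f_i\in\Gamma(V,\cO_V)$. For $n\gg0$ all the $f_i$ lie in $R((q^n-1)G)$, so $\phi^n\cdot f_ia_n\in\cC^\Delta(\fa^t)$. As $\fm$ is a center,
\[
1=\phi^n(a_n)=\sum_i(\phi^n\cdot f_ia_n)(y_i)\in\fm,
\]
which is absurd.
\end{proof}

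\begin{setting}\label{Setting}
From now on $(X,\Delta)$ and $W$ satisfy (a) and (b) of the Main Theorem. On an affine chart $\Spec R$ meeting $W$, let $Q$ be the ideal of $W$, let $B=R/Q$, and let $A$ be the normalization of $B$. The image of $f\in R_Q$ in $k(W)$ is $\ov f$. A map $\phi$ preserving $R_Q$ and $QR_Q$ induces a map $\ov\phi$ on $k(W)$. If $\phi\in\cC^\Delta$, then $\ov\phi$ preserves $B$, and hence $A$ \cite[Lemma 8.1]{Sch09}.

Let $\ov\cC_e=\{\ov\phi:\phi\in\cC^\Delta_e\}$, and let $\cD$ be the Cartier algebra on $A$ with $\cD_e$ generated by $\ov\cC_e\cdot A$. It is nonzero by (a).
\end{setting}

Let $D$ be an $\bR$-divisor on $\Spec R$ with $\eta\notin\Supp D$. There is $h\in R\setminus Q$ with $-\Div h\le D\le\Div h$. So the image $R(D)|_W$ of $R(D)$ in $k(W)$ lies between $\ov hB$ and $\ov h^{-1}B$. For $v$ divisorial over $\Spec A$, subadditivity lets us define the real number
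\[
\mu_v(D)=\inf_{m\ge1}\frac{v(R(mD)|_W)}{m}=\lim_{m\to\infty}\frac{v(R(mD)|_W)}{m}.
\]
It is nonincreasing in $D$. Also $\mu_v(mD)=m\mu_v(D)$ for $m\geq1$, and $\mu_v(D-\Div h)=\mu_v(D)+v(\ov h)$.

\begin{theorem}\label{ThmExtension}
Let $D$ be an integral Weil divisor on $\Spec R$ with $\eta\notin\Supp D$. If $g\in k(W)$ satisfies $v(g)\ge\mu_v(D)$ for all divisorial $v$ over $\Spec A$, then $g\,\tau(\cD)\subseteq R(D)|_W$.
\end{theorem}
\begin{proof}
Replacing $D$ by $D-\Div h$ and $g$ by $g\ov h$, we may assume that $D\le0$. Then $\fc_m=R(mD)|_W\cdot A$ is a filtration with $v(\fc_\bullet)=\mu_v(D)\ge0$, and $g\in A$ by normality. Since $D$ is integral and $\Delta\ge0$, \eqref{EqDVR} shows that $\theta(R(p^eD))\subseteq R(D)$ for $\theta\in\cC^\Delta_e$. Hence
\begin{equation}\label{EqTwist}
\ov\theta\big(R(p^eD)|_W\big)\subseteq R(D)|_W.
\end{equation}
Fix $0\ne\psi\in\ov\cC$ and a nonzero $d$ with $dA\subseteq B$. Then $d\fc_m\subseteq R(mD)|_W$. Theorem \ref{ThmValuative} and \eqref{EqTwist} now give $g\,\tau(\psi)\subseteq R(D)|_W$.

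Choose $0\ne c\in\tau(\psi)$. The same argument applied to $p^eD$ and $g^{p^e}$ gives $g^{p^e}cA\subseteq R(p^eD)|_W$ for every $e$. By \eqref{EqTwist}, $g\,\ov\theta(cA)\subseteq R(D)|_W$ for all $\theta\in\cC^\Delta$. The sum of the ideals $\ov\theta(cA)$ contains $\tau(\cD)$ by Lemma \ref{LemTest}(2).
\end{proof}

\section{$F$-adjunction}

\begin{definition}
The \emph{$F$-different} of $(X,\Delta)$ on $W$ is the b-divisor $\bD_W(v)=\delta_v(\cD)$, computed on any chart containing the center of $v$. Its trace on $W^N$ is denoted by $\Delta_W$.
\end{definition}

The chart does not matter, because $\cC^\Delta$ localizes and units at the center of $v$ do not change $\delta_v$. Clearly $\Delta_W\ge0$ and $\cD\subseteq\cC^{\bD_W}$. The next lemma computes $\bD_W$ from one map and one Weil divisor. Taking $G=0$ in it shows that $\Delta_W$ is Schwede's divisor whenever the latter is defined.

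\begin{lemma}\label{LemFormula}
Let $q=p^{e_0}$, and suppose that $(q-1)(K_X+\Delta)$ is Cartier at a point $P\in W$. There is a nonzero map $\phi$ of level $e_0$ on $k(X)$ such that $G=\Delta_\phi-\Delta$ vanishes near $P$. For any such $\phi$ we have $\ov\phi\ne0$, and on each chart
\[
\ov\cC_{ne_0}=\ov\phi^{\,n}\cdot R((q^n-1)G)|_W,\qquad\bD_W(v)=\delta_v(\ov\phi)+\mu_v(G).
\]
\end{lemma}
\begin{proof}
For any nonzero $\phi'$ of level $e_0$, the divisor $(q-1)(\Delta-\Delta_{\phi'})$ equals some $\Div f$ near $P$. Take $\phi=\phi'\cdot f$. Then $\phi$ lies in $\cC^\Delta$ near $\eta$, so $\ov\phi$ is defined. By \eqref{EqDVR}, $\cC^\Delta_{ne_0}=\phi^n\cdot R((q^n-1)G)$, which gives the first formula. Every nonzero map in $\ov\cC$ has a nonzero power of level divisible by $e_0$, with the same $\delta_v$. This gives both $\ov\phi\ne0$ and the second formula.
\end{proof}

\begin{theorem}\label{ThmLifting}
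Suppose that $K_X+\Delta$ is $\bR$-Cartier at $\eta$ or that $\codim_XW\le2$. Using Proposition \ref{PropRigid}, choose $e_0$ with $(p^{e_0}-1)(K_X+\Delta)$ Cartier at $\eta$. On each chart there is $0\ne c\in B$ such that
\[
\cC_e^{\bD_W}\cdot c\subseteq\ov\cC_e\subseteq\cC_e^{\bD_W}\qquad\text{whenever }e_0\mid e.
\]
For those multiples $e$ with $(p^e-1)\Delta$ integral, every $c\in\tau(\cD)$ has this property.
\end{theorem}
\begin{proof}
Take $\phi$ and $G$ from Lemma \ref{LemFormula} with $P=\eta$, and let $h\in R\setminus Q$ vanish on $\Supp G$. Let $e=ne_0$ and $D=\lceil(p^e-1)G\rceil$. An element of $\cC_e^{\bD_W}$ has the form $\ov\phi^{\,n}\cdot g$, where
\[
v(g)\ge(p^e-1)\mu_v(G)\ge\mu_v(D)\qquad\text{for all }v.
\]
By Theorem \ref{ThmExtension}, $g\,\tau(\cD)\subseteq R(D)|_W$. Since $hR(D)\subseteq R((p^e-1)G)$, any nonzero $c\in B\cap\ov h\,\tau(\cD)$ will do. If $(p^e-1)\Delta$ is integral, then $D=(p^e-1)G$ and $h$ is not needed.
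\end{proof}

\begin{theorem}\label{ThmRestriction}
Let $\fa\nsubseteq Q$ and $t>0$. On each chart,
\begin{equation}\label{EqFormal}
\tau_b(X,\nsubseteq W;\Delta,\fa^t)\,B=\tau(\cD(\ov\fa^t)).
\end{equation}
If condition (c) of the Main Theorem holds, both sides equal $\tau_b(A;\bD_W,\ov\fa^t)$. In particular the latter ideals then glue, and they lie in the conductor of $W^N\to W$.
\end{theorem}
\begin{proof}
The equality \eqref{EqFormal} is formal; compare \cite[Propositions 6.8 and 8.2]{Sch09}. Taking preimages in $R$ shows that its left side $I$ is the smallest nonzero $\ov\cC(\ov\fa^t)$-compatible ideal of $B$. Hence $I\subseteq B\cap\tau(\cD(\ov\fa^t))$. Conversely, $I_0=\{y\in A:yA\subseteq I\}$ is an ideal of $A$, and it is nonzero because the conductor is. For $\psi\in\ov\cC(\ov\fa^t)$, the image $\psi(I_0)$ is an ideal of $A$ contained in $I$, so it lies in $I_0$. Thus $\tau(\cD(\ov\fa^t))\subseteq I_0\subseteq I$.

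It remains to compare $\cD$ with $\cC^{\bD_W}$. In the first two cases of (c), apply Theorem \ref{ThmLifting} and Lemma \ref{LemCompare}. If $\dim W\le1$, then $A$ is a field or a Dedekind domain. Since $\delta_v(\cC^{\bD_W})=\bD_W(v)=\delta_v(\cD)$, Proposition \ref{PropRecover}(1) shows that the two test ideals agree.
\end{proof}

\begin{corollary}\label{CorMinimal}
Assume (c). Then no center of $(X,\Delta,\fa^t)$ is properly contained in $W$ if and only if $(W^N,\bD_W,\ov\fa^t)$ is strongly $F$-regular. In this case $W$ is normal.
\end{corollary}
\begin{proof}
On a chart, let $J=\tau_Q(\cC^\Delta(\fa^t))+Q$. Every center strictly containing $Q$ contains $J$. Conversely, every minimal prime of $J$ is such a center, by Lemma \ref{LemTest}(1). So minimality means that $J=R$. By Theorem \ref{ThmRestriction} this means that $\tau_b(A;\bD_W,\ov\fa^t)=A$. As this ideal lies in $B$, we then have $A=B$.
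\end{proof}

For a minimal center we have $\tau(\cD)=A$, so Theorem A is now proved as well.

\begin{remark}\label{RemUnique}
There is essentially no other candidate for $\bD_W$. Without assuming (c), suppose that some b-divisor $\bB$ satisfies (i) on a chart for all $\fa^t$. By \eqref{EqFormal} and Proposition \ref{PropRecover}(2), $\delta_v(\cC^{\bB})=\bD_W(v)$ for all $v$. Therefore $\bB\le\bD_W$ and $\cC^{\bB}=\cC^{\bD_W}$.
\end{remark}

\begin{remark}
The ideal in \cite[Definition 6.1]{Sch09} is defined using only the levels divisible by a fixed $e_0$. By Lemma \ref{LemCompare} and the proof of \eqref{EqFormal}, it has the same restriction to $W$ as ours.
\end{remark}

\section{Comments on the $\mathbb{R}$-Cartier case}

In this section $K_X+\Delta$ is $\bR$-Cartier, and $U$ is the open set on which it is $\bQ$-Cartier of index prime to $p$. By Proposition \ref{PropRigid}, $\eta\in U$.

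Fix $P\in W\cap U$, and take $e_0$, $\phi$ and $G$ as in Lemma \ref{LemFormula}. Then $G\sim_{\bQ}-(K_X+\Delta)$ is $\bR$-Cartier. Let $R=\cO_{X,x}$, where $x$ is a specialization of $P$. Since $P\notin\Supp G$, on $\Spec R$ we can write $G=\sum r_i\Div h_i$ with $r_i\in\bR$ and $h_i\in R\setminus P$. Put
\[
h=\prod h_i,\qquad f_m=\prod h_i^{-\lfloor mr_i\rfloor}.
\]
Then $\Div f_m+mG=\sum(mr_i-\lfloor mr_i\rfloor)\Div h_i$ lies between $0$ and $\Div h$. The same is true after pulling back to $\Spec A$. Therefore
\begin{equation}\label{EqSandwich}
f_mR\subseteq R(mG)\subseteq h^{-1}f_mR,\qquad\ov h\,A(mG|_{W^N})\subseteq\ov f_mA.
\end{equation}

\begin{theorem}\label{ThmDescent}
The trace of $\bD_W$ on any model $V$ of $W$ is $\Delta_{\ov\phi}-G|_V$. Moreover $\cC^{\bD_W}=\cC^{\Delta_W}$, and parts (iii) and (iv) of the Main Theorem hold.
\end{theorem}
\begin{proof}
The divisor $G$ vanishes near $\eta$, so we may apply \eqref{EqSandwich} with $P=\eta$ and $x$ the center of $v$. It gives $\mu_v(G)=-\sum r_iv(\ov h_i)$. The formula for the trace follows from Lemma \ref{LemFormula}. Hence
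\[
K_{W^N}+\Delta_W\sim_{\bQ}-G|_{W^N}\sim_{\bR}(K_X+\Delta)|_{W^N}.
\]
Let $\psi$ be a nonzero map of level $e$ on $k(W)$, and write $\psi^{e_0}=\ov\phi^{\,e}\cdot g$. On each model $V$, the difference between $\Delta_\psi$ and the trace of $\bD_W$ is $(p^{ee_0}-1)^{-1}\Div g+G|_V$. This is the pullback of an $\bR$-Cartier divisor on $W^N$, so it is effective on all models once it is effective on $W^N$. Thus $\cC^{\bD_W}=\cC^{\Delta_W}$, and (iii) follows.

In (iv), the index at $\eta$ divides $m$ and is prime to $p$, so it divides $p^e-1$. We may therefore take $P=\eta$ and $e_0=e$. Then $mG$ is Cartier and $m(K_{W^N}+\Delta_W)\sim-mG|_{W^N}$.
\end{proof}

If $W$ is normal, so that $A=B$, then Theorem \ref{ThmDescent}, Lemma \ref{LemFormula} and \eqref{EqSandwich} yield
\begin{equation}\label{EqLiftAtP}
\cC^{\Delta_W}_e\cdot\ov h\subseteq\ov\cC_e\subseteq\cC^{\Delta_W}_e\qquad\text{whenever }e_0\mid e.
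\end{equation}
The gain over Theorem \ref{ThmLifting} is that $h\notin P$.

\begin{theorem}\label{ThmPurity}
If $W$ is normal, then parts (v) and (vi) of the Main Theorem hold.
\end{theorem}
\begin{proof}
Work in $R=\cO_{X,x}$, and identify primes of $B$ with primes of $R$ containing $Q$. Put $\cE=\cC^{\Delta_W}(\ov\fa^t)$. Maps in $\cC^\Delta(\fa^t)$ restrict to maps in $\cE$. Since $R$ is local, such a map is surjective if and only if its restriction is.

(v) Suppose that $(X,\Delta,\fa^t)$ is sharply $F$-pure at $x$. Then $\cE$ is $F$-pure at $x$. Each center of $\cE$ is a center of $(X,\Delta,\fa^t)$, so it lies in $U$ by Proposition \ref{PropRigid}.

Conversely, suppose that $\cE$ is $F$-pure at $x$ and that its centers lie in $U$. The sum $P$ of all proper $\cE$-compatible ideals of $B$ is the largest such ideal. It is prime by Lemma \ref{LemTest}(1); this is the splitting prime of \cite{AE05}. Take $e_0$ and $h$ for this $P$. The ideal $\sum_{\theta\in\cE}\theta(\ov hB)$ is compatible, and it contains $\ov h$ by $F$-purity. Since $\ov h\notin P$, it is the unit ideal. So $\theta(\ov h)=1$ for some $\theta\in\cE$. Replacing $\theta\cdot\ov h$ by its $e_0$-th power, we may assume that $e_0$ divides the level of $\theta$. By \eqref{EqLiftAtP}, the surjective map $\theta\cdot\ov h$ lifts to $\cC^\Delta(\fa^t)$.

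(vi) Every center of $(W,\Delta_W)$ is a center of $(X,\Delta)$. Conversely, let $P\supseteq Q$ be a center of $(X,\Delta)$, and localize at $P$. Then $P\in U$ by Proposition \ref{PropRigid}, and \eqref{EqLiftAtP} holds with $h$ a unit. If $P$ were not a center of $(W,\Delta_W)$, some $\psi\in\cC^{\Delta_W}$ would send an element of $P$ to $1$. So would $\psi^{e_0}$. But $\psi^{e_0}$ lifts to $\cC^\Delta$, a contradiction.

For the thresholds, the inequality $\le$ follows by restriction. For the other inequality, apply the proof of (v) with $\fa=R$. It provides $e_0$ and $h$ satisfying \eqref{EqLiftAtP}, and $\theta\in\cC^{\Delta_W}_{e'}$ with $e_0\mid e'$ and $\theta(\ov h)=1$. Suppose that $(W,\Delta_W,\ov\fa^t)$ is sharply $F$-pure at $x$, and take $\psi\in\cC^{\Delta_W}_e$ and $a_n$ with $\psi^n(a_n)=1$ as in \eqref{EqIterate}. The map
\[
(\psi^n\cdot a_n)\circ(\theta\cdot\ov h)=(\psi^n\circ\theta)\cdot\ov h\,a_n^{p^{e'}}
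\]
sends $1$ to $1$. For $0<t'<t$ and $n\gg0$ we have $a_n^{p^{e'}}\in\ov\fa^{\lceil t'(p^{ne+e'}-1)\rceil}$. If also $e_0\mid n$, then \eqref{EqLiftAtP} lifts this map to $\cC^\Delta(\fa^{t'})$. So $(X,\Delta,\fa^{t'})$ is sharply $F$-pure at $x$.
\end{proof}

\begin{remark}
The condition on $U$ in (v) is not automatic; compare \cite[Example 4.4]{PST}. On $\mathbb{A}^2$ take $W=\Div y$ and $\Delta=W+\frac1p\Div(y-x^p)$. Then $\Delta_W=\Div x$, so $(W,\Delta_W)$ is sharply $F$-pure. The origin is a center outside $U$, so $(\mathbb{A}^2,\Delta)$ is not sharply $F$-pure there.
\end{remark}

\section{Comments on the hypotheses}\label{SecExamples}

We now prove Theorem B. Let $k$ be algebraically closed of characteristic $p$.

The first two examples use a quadric cone. Let $A_0$ be a polynomial ring over $k$, and grade $T=A_0[x_1,x_2,y_1,y_2]$ by $\deg A_0=0$, $\deg x_i=1$ and $\deg y_j=-1$. Put $R=T_0=A_0[x_iy_j]$ and $X=\Spec R$. Let $\Phi$ be the standard level one map on $T$. It sends the $(p-1)$-st power of the product of all the variables to $1$, and the other monomials with exponents less than $p$ to $0$. It preserves $R$, and $\Delta_\Phi=0$ on the toric variety $X$, because the product of all the variables cuts out the reduced toric boundary.

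Outside subsets of codimension at least two, $\Spec T\to X$ is a $\mathbb{G}_m$-torsor. So a homogeneous prime element $f\in T$ defines a prime divisor $D_f$ on $X$, with $\ord_{D_f}=\ord_f$. For $\Delta=\sum\lambda_iD_{f_i}$ it follows that
\begin{equation}\label{EqCone}
\cC^\Delta_e=\Phi^e\cdot\Big(R\cap\prod f_i^{\lceil\lambda_i(p^e-1)\rceil}T\Big).
\end{equation}
In both examples $W$ is an affine plane. We write $\Psi$ for its standard level one map and $\fn$ for the ideal of its origin. Recall that $\tau_b(W;\fn^s)=\cO_W$ if and only if $s<2$.

\begin{example}[A divisor does not suffice]
Take $A_0=k$ and $\Delta=W=D_{y_1}$, so that $W=\Spec k[x_1y_2,x_2y_2]$. In Lemma \ref{LemFormula} take $\phi=\Phi\cdot(y_1/y_2)^{p-1}$. Then $\ov\phi=\Psi$, $G=-D_{y_2}$ and $R(mG)|_W=\fn^m$. Hence $\ov\cC_e=\Psi^e\cdot\fn^{p^e-1}$ and $\Delta_W=0$.

By Proposition \ref{PropRecover}(2), an effective divisor on $W$ satisfying (i) for all $\fa^t$ must be zero. But for $\ov\fa=\fn$ and $t=1$, the left side of (i) is $\tau_b(W;\fn^2)\ne\cO_W=\tau_b(W;\fn)$.
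\end{example}

The next example exploits the gap between ordinary powers and the Frobenius powers of \cite{HTW20}.

\begin{example}[Without (c), no b-divisor suffices]\label{ExFivefold}
Take $A_0=k[u,w]$ and $f=u^px_1+w^px_2$, and let
\[
\Delta=D_{y_1}+D_{y_2}+\lambda D_f,\qquad\tfrac1p\le\lambda<\tfrac2p.
\]
The ideal $Q=(x_iy_j)$ is the sum of the ideals of $D_{y_1}$ and $D_{y_2}$, so it is compatible. Thus $W=\Spec A_0$ is a center of codimension three in the fivefold $X$.

Let $q=p^e$ and $m=\lceil\lambda(q-1)\rceil$, so that $q/p\le m\le q-1$. A map $\Phi^e\cdot r\in\cC^\Delta_e$ restricts to $\Psi^e\cdot r_0$, where $r_0\in A_0$ is the coefficient of $(x_1x_2y_1y_2)^{q-1}$ in $r$. Since $m\le q-1$, \eqref{EqCone} gives $\ov\cC_e=\Psi^e\cdot I_m$, where $I_m\subseteq A_0$ is generated by the coefficients of $f^m$. As $f^{q/p}$ divides $f^m$,
\[
(u^{pm},w^{pm})\subseteq I_m\subseteq\fn^{pm}\cap(u^q,w^q).
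\]
The first inclusion shows that (a) holds. The two together give $\bD_W(v)=\delta_v(\Psi)+p\lambda\,v(\fn)$. So $\cC^{\bD_W}_e\supseteq\Psi^e\cdot\fn^{\lceil p\lambda(q-1)\rceil}$, and $(W,\bD_W)$ is strongly $F$-regular because $p\lambda<2$.

On the other hand, every map in $\ov\cC$ has image in $\fn$. So $W$ is not minimal, and $\tau_b(X,\nsubseteq W;\Delta)|_W\subseteq\fn$. Thus (i) and (ii) fail. By Remark \ref{RemUnique}, no other b-divisor satisfies (i) for all $\fa^t$. Note that $\lambda$ may be chosen rational with denominator prime to $p$.
\end{example}

\begin{example}[Part (vi) needs the $\bR$-Cartier hypothesis]\label{ExElliptic}
Let $E$ be an ordinary elliptic curve with an ample line bundle $L$. Let $O=\cO_{E,0}$, with uniformizer $z$, and put $E_O=E\times\Spec O$. The Poincar\'e bundle $M$ on $E_O$ is trivial on the closed fiber, and it is non-torsion of degree zero on the generic fiber. So $H^1(E_O,M)$ is a nonzero torsion $O$-module. A nonzero class killed by $z$ defines a non-split extension
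\[
0\to M\to\mathcal{F}\to\cO_{E_O}\to0.
\]
The section $z$ of $\cO_{E_O}$ lifts to a section $\sigma$ of $\mathcal{F}$. It is not divisible by $z$, since the extension does not split. Set
\[
R=\bigoplus_{i\ge0}H^0(E_O,\Sym^i\mathcal{F}\otimes L^i),\qquad B=\bigoplus_{i\ge0}H^0(E_O,L^i).
\]
Then $X=\Spec R$ is the normal cone, relative to $O$, over $Y=\mathbb{P}(\mathcal{F})$ polarized by $\cO_Y(1)\otimes L$. The bundle $\Sym^j\mathcal{F}$ has a filtration with quotients $\cO,M,\dots,M^j$. Therefore
\begin{equation}\label{EqSym}
H^0(\Sym^j\mathcal{F}\otimes L^i)\to H^0(L^i)
\end{equation}
is surjective for $i>0$ and injective for $i\le0$. In particular $R\to B$ is surjective. So $W=\Spec B$ is a normal prime divisor on $X$. It is the cone over the section $S\subset Y$ given by $\mathcal{F}\to\cO_{E_O}$. Put $\Delta=W$; then (a), (b) and (c) hold.

Let $G$ be the cone over the divisor $G_Y\in|\cO_Y(1)|$ of $\sigma$. We have $\omega_Y\cong\cO_Y(-2)\otimes M$ and $\cO_Y(S)\cong\cO_Y(1)\otimes M^{-1}$, so $K_Y+S+G_Y\sim0$. The corresponding level one map on $Y$ induces a map $\phi$ on $R$ with $\Delta_\phi=W+G$, which sends degree $i$ to degree $i/p$. The vertex locus has codimension two in $W$, and $X$ and $W$ are regular outside it. Hence $\Delta_{\ov\phi}=\Div z$ by \cite[Proposition 7.2]{Sch09}. Since $E$ is ordinary, the cone over $E$ is $F$-split, and so $(W,\Div z)$ is sharply $F$-pure. Thus $\ov\phi$ is surjective, and $(X,W)$ is sharply $F$-pure along $W$.

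The degree $i$ part of $R(mG)$ is $\sigma^{-m}H^0(\Sym^{m+i}\mathcal{F}\otimes L^i)$. It vanishes for $i<0$. For $i=0$ it equals $O$, because $H^0(\Sym^m\mathcal{F})$ is free of rank one and $z$ does not divide $\sigma^m$. Let $\fm=(z)+R_{>0}$. Then $\fm R(mG)$ lives in nonnegative degrees, and its degree zero part is $zO$. Also $\phi(zO)\subseteq zO$, since $\phi$ and $\ov\phi$ agree on $O$. As $\cC^\Delta_e=\phi^e\cdot R((p^e-1)G)$, we conclude that $\fm$ is a center of $(X,W)$. In particular $\fpt_\fm(X,W;z)=0$.

By \eqref{EqSym} with $i=1$, however, $R(mG)|_W\supseteq z^{-m}B_1$ for every $m$. So $\mu_v(G)\le-v(z)$ for all $v$, and $\ov\phi\cdot z^{1-p}\in\cC^{\bD_W}$ by Lemma \ref{LemFormula}. This map has divisor zero. Hence $\Delta_W=0$, and $\cC^{\bD_W}$ contains every map preserving $B$. It follows that $\fpt_\fm(W,\bD_W;z)=1$ and that $\fm$ is not a center of $(W,\bD_W)$. Localizing at $\fm$ gives Theorem B(3).
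\end{example}

\section{Further remarks and questions}

\begin{remark}
In Example \ref{ExElliptic} the map $\ov\phi\cdot z^{1-p}$ does not preserve $\fm$, so it does not lift to $\cC^\Delta$. Thus the multiplier $c$ in Theorem A is needed for centers that are not minimal, even when $\Delta$ is integral.
\end{remark}

\begin{question}
Suppose that $\Delta$ is a $\bQ$-divisor and that $W$ is a minimal center satisfying (c). Is $\Delta_W$ a $\bQ$-divisor? Part (iv) of the Main Theorem gives this when $K_X+\Delta$ is $\bQ$-Cartier.
\end{question}

\begin{question}
Suppose that $(X,\Delta)$ is sharply $F$-pure and $W$ is normal. Let $Z\subset W$ be a center of $(X,\Delta)$, and assume only that $K_X+\Delta$ is $\bR$-Cartier at the generic point of $Z$. Is $Z$ a minimal center of $(X,\Delta)$ whenever it is a minimal center of $(W,\bD_W)$? This would follow if the function $c$ in Theorem A could be chosen not to vanish on $Z$.
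\end{question}

\end{document}
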